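\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\image}{im}

\begin{document}
\title{Free Actions on Products of High-Dimensional Spheres via Cramer's Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is conjectured that $(\bbZ/p)^r$ can act freely on
$S^{n_1}\times\cdots\times S^{n_k}$ only if $r\leq k$. Okutan and Yal\c c\i n
showed that this holds when the $n_i$ differ by at most $l$ and are sufficiently
large. We give a short elementary proof of their theorem, which also shows that
$n_i\geq 4^k(kl+k+2)$ is large enough for every prime $p$.
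\end{abstract}

\section{Introduction}

For a finite group $G$, write $\rk(G)$ for the maximal rank of an elementary
abelian subgroup. By the work of Smith \cite{smith} and Swan \cite{swan}, the
condition $\rk(G)\leq 1$ characterizes the groups that act freely on some finite
complex with the homotopy type of a sphere. Benson and Carlson
\cite{benson-carlson} proposed that the condition $\rk(G)\leq k$ plays the same
role for products of $k$ spheres. Its necessity amounts to the following.

\begin{conj}\label{conj:main}
If $p$ is a prime and $r>k$, then no finite CW-complex
$X\simeq S^{n_1}\times\dots\times S^{n_k}$ admits a free cellular action of
$(\bbZ/p)^r$.
\end{conj}

For spheres of a common dimension $n$, Carlsson \cite{carlsson} settled the
homologically trivial case, and Adem and Browder \cite{adem-browder} treated
arbitrary actions unless $p=2$ and $n=1,3,7$. Hanke \cite{hanke} proved the
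conjecture for $p>3\dim X$. A recent preprint of VandeBogert \cite{vandebogert}
proves it for $p=2$, through an algebraic inequality whose analogue at odd primes
is false \cite{iyengar-walker}. Okutan and Yal\c c\i n \cite{okutan-yalcin} proved
it at every prime when the dimensions differ by at most $l$ and exceed an
unspecified number $N$ depending on $k$, $l$ and the group. Our purpose is to give
a simpler proof of their theorem. It comes with a value for $N$.

\begin{thm}\label{thm:main}
Let $p$ be a prime, let $k,l$ be positive integers, and put $N=4^k(kl+k+2)$.
Suppose that $X\simeq S^{n_1}\times\dots\times S^{n_k}$ is a finite dimensional
CW-complex, with $n_i\geq N$ and $|n_i-n_j|\leq l$ for all $i,j$. If
$G=(\bbZ/p)^r$ acts freely and cellularly on $X$, then $r\leq k$.
\end{thm}

Nothing is assumed about the action on homology. The bound does not depend on the
group and is linear in $l$, so the differences between the dimensions may be as
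large as a fixed fraction, depending only on $k$, of the dimensions themselves.

The only earlier proof we know that covers all primes is the original one (see
also \cite{yalcin-notes}). It works in Tate hypercohomology and combines
Habegger's gluing of homology modules, Browder's theorem on exponents
\cite{browder}, and a result of Pakianathan that rests on the finite generation of
group cohomology. A uniform $N$ is then obtained from the Jordan--Zassenhaus
theorem and a finiteness argument for extensions. None of these is used here.
Instead, we write the differential of the equivariant cochain complex as a block
triangular matrix of polynomials with $k+1$ diagonal blocks, and take a largest
nonzero minor of each block. If $r>k$, Cramer's rule and a short induction show
that the product of these minors is a coboundary. But its degree is at most $N$,
and there are no nonzero coboundaries in such low degrees.

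Several of the ideas come from earlier work. The division of the cohomology of $X$
into $k+1$ clusters of degrees is taken from \cite{okutan-yalcin}. The matrix is
that of the Hirsch--Brown model, whose use in this subject goes back to Carlsson
\cite{carlsson-homology} and to Allday and Puppe \cite{allday-puppe}. When the
diagonal blocks are zero, our Proposition \ref{prop:annihilator} is a form of the
class inequality of Carlsson \cite{carlsson-homology} and of Avramov, Buchweitz and
Iyengar \cite{abi}, and its proof follows the pattern of the ghost lemma arguments
with Koszul objects in \cite{biko}. What we add is the observation that nonzero
diagonal blocks can be allowed at the cost of one minor each, and that the degrees
of these minors are bounded independently of the dimensions of the spheres.

The same argument gives the extension to non-free actions found in
\cite{okutan-yalcin}, which we include at the end.

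Section \ref{sect:model} constructs the model, Section \ref{sect:annihilators}
contains the two algebraic facts we need, and Section \ref{sect:main} deduces
Theorem \ref{thm:main}.

\section{The Hirsch--Brown Model}\label{sect:model}

The material of this section is standard (see \cite{allday-puppe}), but the
construction is short and we give it in full. Let
$G=\langle g_1,\dots,g_r\rangle=(\bbZ/p)^r$ act cellularly on a connected finite
dimensional CW-complex $X$. As usual, this means that $X$ is a $G$-CW-complex.
Cohomology is taken with coefficients in $\bbF_p$, tensor products are over
$\bbF_p$, and $(C,\delta)$ is the cellular cochain complex of $X$. Put
\[
A=\bbF_p[t_1,\dots,t_r],\qquad R=\bbF_p[t_1^2,\dots,t_r^2],\qquad \deg t_i=1.
\]
Then $A$ is a free $R$-module on the $2^r$ squarefree monomials.

Let $P$ be the tensor product of the usual periodic resolutions of $\bbF_p$ for the
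cyclic groups $\langle g_i\rangle$. It is a free $\bbF_pG$-resolution with one
generator for each monomial $t^a=t_1^{a_1}\cdots t_r^{a_r}$, in degree
$|a|=a_1+\dots+a_r$. So the total complex of $\Hom_G(P,C)$ is $E=A\otimes C$, with
\begin{equation}\label{eq:d}
d(t^a\otimes z)=(-1)^{|a|}\,t^a\otimes\delta z
+\sum_{i=1}^r(-1)^{a_1+\dots+a_{i-1}}\,t_it^a\otimes\tau_i(a_i)z.
\end{equation}
Here $\tau_i(a_i)$ is $g_i-1$ for even $a_i$, and $1+g_i+\dots+g_i^{p-1}$ for odd
$a_i$. The signs and operators in (\ref{eq:d}) depend only on the parities of the
$a_i$, so $d$ is $R$-linear. The cohomology of $E$ is by definition the
equivariant cohomology $H_G^*(X)$, which thus becomes a graded $R$-module. For a
free action we have $H_G^*(X)\cong H^*(X/G)$ (see \cite[VII.7]{brown}), and this
vanishes in degrees above $\dim X$.

We can replace $C$ by its cohomology if we modify the differential.

\begin{prop}\label{prop:model}
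The graded $R$-module $F=A\otimes H^*(X)$ has an $R$-linear differential of degree
one whose cohomology is the $R$-module $H_G^*(X)$. This differential vanishes on
$A\otimes H^0(X)$ and preserves $A\otimes H^{<q}(X)$ for every $q$.
\end{prop}

\begin{proof}
Split $C=W\oplus U\oplus\delta U$ as a graded vector space, where
$W\cong H^*(X)$ consists of cocycles and $\delta$ is injective on $U$. Let
$\phi:E\to E$ be the identity on $A\otimes(W\oplus U)$, and let
\[
\phi(t^a\otimes\delta u)=(-1)^{|a|}d(t^a\otimes u)\qquad(u\in U).
\]
This map is $R$-linear of degree zero. By (\ref{eq:d}), $1-\phi$ sends
$A\otimes C^q$ into $A\otimes C^{q-1}$, so it is nilpotent and $\phi$ has the
inverse $\sum_{i\geq0}(1-\phi)^i$. It follows that $d$ is injective on
$A\otimes U$ and that
\[
E=(A\otimes W)\oplus(A\otimes U)\oplus d(A\otimes U).
\]
The last two summands form an acyclic subcomplex. Take $F\cong A\otimes W$ to be
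the quotient of $E$ by it. The differential of $F$ is $\pi\phi^{-1}d$, where $\pi$
is induced by the projection $C\to W$. Each of $\pi$, $\phi^{-1}$ and $d$ preserves
$A\otimes C^{<q}$. Finally, $W^0$ consists of the constant cochains, which are
killed by $\delta$ and by every $\tau_i(a_i)$.
\end{proof}

\section{Annihilators of Cohomology Modules}\label{sect:annihilators}

We begin with a familiar consequence of Cramer's rule. The rank of a matrix over a
domain means its rank over the field of fractions, and the empty minor is $1$.

\begin{prop}\label{prop:cramer}
Let $D$ be a square matrix of rank $\rho$ over an integral domain, and let $c$ be a
nonzero $\rho\times\rho$ minor of $D$. Then $DhD=cD$ for some matrix $h$ over the
same domain.
\end{prop}

\begin{proof}
If $\rho=0$, take $h=0$. Otherwise write $c=\det Q$, where $Q$ is the submatrix of
$D$ with row set $I$ and column set $J$. Let $h$ have the adjugate of $Q$ in rows
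$J$ and columns $I$, and zeros elsewhere. For $j\in J$, the standard basis vector
$e_j$ satisfies $hDe_j=ce_j$. Hence $Dh-c$ kills the columns $De_j$ with $j\in J$.
These span all the columns of $D$ over the field of fractions, so $(Dh-c)D=0$.
\end{proof}

In the rest of this section $R$ may be any commutative ring. Recall that
$f_1,\dots,f_m$ is a \emph{regular sequence} if these elements generate a proper
ideal and each is a nonzerodivisor modulo the preceding ones. Replacing $f_1$ by a
positive power preserves regularity \cite[Theorem 16.1]{matsumura}. This is
evident for the variables of a polynomial ring, the only case needed for Theorem
\ref{thm:main}.

\begin{prop}\label{prop:annihilator}
Let $F$ be a free $R$-module with an endomorphism $d$ such that $d^2=0$, and write
$H(F)=\ker d/\image d$. Let $F_0\subseteq F_1\subseteq\dots\subseteq F_m=F$ be
submodules spanned by subsets of a fixed basis. Assume that

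(i) for $1\leq j\leq m$ there are $c_j\in R$ and an endomorphism $h_j$ of $F$ with
\[(c_jd-dh_jd)(F_j)\subseteq F_{j-1};\]

(ii) there is a regular sequence $f_1,\dots,f_m$ in $R$ such that a power of each
$f_i$ annihilates $H(F)$.

\noindent
Then $c_1\cdots c_m\,u\in F_0+dF$ for every $u\in\ker d$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $y$ be a positive power
of $f_1$ that annihilates $H(F)$. It is a nonzerodivisor on the free modules $F$
and $F/F_0$. The sequence $0\to F\xrightarrow{\,y\,}F\to F/yF\to0$ gives an exact
sequence
\[H(F)\to H(F/yF)\to H(F),\]
so a power of each $f_i$ annihilates $H(F/yF)$. The induction hypothesis therefore
applies to the $R/(y)$-module $F/yF$, with the images of
$F_1\subseteq\dots\subseteq F_m$ and the regular sequence $f_2,\dots,f_m$.

Given $u\in\ker d$, choose $v$ with $yu=dv$, and put $c'=c_2\cdots c_m$. Since $v$
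is a cocycle modulo $y$, we can write
\[c'v=z+dw+yw'\qquad\text{with }z\in F_1\text{ and }w,w'\in F.\]
Applying $d$, we find that $u'=c'u-dw'$ satisfies $yu'=dz$. By (i),
\[y\,(c_1u'-dh_1u')=(c_1d-dh_1d)z\in F_0.\]
Cancelling $y$ in $F/F_0$ gives $c_1u'-dh_1u'\in F_0$. Hence
$c_1c'u=c_1u'+d(c_1w')$ lies in $F_0+dF$.
\end{proof}

\section{Proof of the Main Theorem}\label{sect:main}

Let $X$ be as in Theorem \ref{thm:main}, and suppose that $G=(\bbZ/p)^r$ acts
freely and cellularly on $X$ with $r>k$. Passing to a subgroup, we may assume that
$r=k+1$. Then
\begin{equation}\label{eq:N}
n:=\min_i n_i\ \geq\ N=2^{r+k-1}(kl+r+1).
\end{equation}
Let $(F,d)$ be the complex of Proposition \ref{prop:model}, over
$R=\bbF_p[t_1^2,\dots,t_r^2]$. It has an $R$-basis of $2^{r+k}$ elements
$t^a\otimes e$, where $t^a$ is squarefree and $e$ runs through a homogeneous basis
of $H^*(X)$. Consider the subcomplexes
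\[F_j=A\otimes H^{<jn}(X),\qquad 0\leq j\leq k+1.\]
We have $F_0=0$, and $F_{k+1}=F$ because $n_1+\dots+n_k\leq kn+kl<(k+1)n$. For
$1\leq j\leq k+1$, let $D_j$ be the matrix of $d$ on $F_j/F_{j-1}$.

If $q<jn$ and $H^q(X)\neq0$, then $q$ is a sum of at most $j-1$ of the $n_i$, so
$q\leq(j-1)n+kl$. The basis elements of $F_j/F_{j-1}$ therefore have degrees
between $(j-1)n$ and $(j-1)n+kl+r$. As $d$ has degree one, the entries of $D_j$ are
polynomials of degree at most $kl+r+1$ in $t_1,\dots,t_r$.

Let $c_j$ be a nonzero minor of $D_j$ of the largest possible size, and put
$c=c_1\cdots c_{k+1}\neq0$. Since $D_j^2=0$, the rank of $D_j$ is at most half its
size. The ranks thus add up to at most $2^{r+k-1}$, and by (\ref{eq:N}),
\[\deg c\leq 2^{r+k-1}(kl+r+1)\leq n.\]

Proposition \ref{prop:cramer} gives matrices $h_j$ with $D_jh_jD_j=c_jD_j$. Regard
$h_j$ as an endomorphism of $F$ that is zero on the basis elements outside the
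$j$-th block. Then $c_jd-dh_jd$ preserves $F_j$ and induces zero on $F_j/F_{j-1}$,
which is condition (i) of Proposition \ref{prop:annihilator} with $m=k+1$.
Condition (ii) holds for the variables $t_1^2,\dots,t_{k+1}^2$ of $R$, because
$H(F)\cong H^*(X/G)$ is nonzero in only finitely many degrees. Applying that
proposition to the cocycle $1\otimes1$, we conclude that $c\otimes1\in dF$.

On the other hand, in degrees less than $n$ the complex $F$ coincides with
$A\otimes H^0(X)$, on which $d$ vanishes. So the graded subspace $dF$ is zero in
degrees at most $n$, and it cannot contain $c\otimes1$. This contradiction proves
Theorem \ref{thm:main}. \qed

\medskip

Freeness was needed only to verify condition (ii). For a general action, a
dimension count supplies the regular sequence, and we recover the last theorem of
\cite{okutan-yalcin} with an explicit bound.

\begin{thm}\label{thm:nonfree}
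Let $G=(\bbZ/p)^r$ act cellularly on a finite dimensional CW-complex
$X\simeq S^{n_1}\times\dots\times S^{n_k}$, and let $s$ be the maximal rank of an
isotropy subgroup. If $|n_i-n_j|\leq l$ and $n_i\geq2^{r+k-1}(kl+r+1)$ for all
$i,j$, then $r-s\leq k$.
\end{thm}

\begin{proof}
For a subgroup $L\leq G$, let $M_L$ be the cohomology of $A\otimes\bbF_p[G/L]$ with
the differential (\ref{eq:d}), where $\delta=0$. This is a finitely generated
graded $R$-module. By Shapiro's lemma it is isomorphic to $H^*(L,\bbF_p)$ as a
graded vector space, so it has Poincar\'e series $(1-t)^{-\rk(L)}$ and Krull
dimension $\rk(L)$. The annihilator $J$ of $\bigoplus_{\rk(L)\leq s}M_L$ is
therefore a homogeneous ideal of height $r-s$. Since the polynomial ring $R$ is
Cohen--Macaulay, $J$ contains a regular sequence of length $r-s$
\cite[\S17]{matsumura}.

Each $C^q$ is a direct product of modules $\bbF_p[G/L]$ with $\rk(L)\leq s$, so $J$
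annihilates the cohomology of $A\otimes C^q$. These complexes are the successive
quotients of the filtration of $E$ by the subcomplexes $A\otimes C^{\geq q}$. Hence
$J^{\dim X+1}$ annihilates $H(E)\cong H(F)$. If $r-s\geq k+1$, condition (ii) of
Proposition \ref{prop:annihilator} thus holds with $m=k+1$. The rest of the proof
of Theorem \ref{thm:main} uses only the inequality $n\geq2^{r+k-1}(kl+r+1)$, and it
leads to the same contradiction.
\end{proof}

\end{document}
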